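# Idempotent representation theory: Joint eigenvectors, Tychonoff groups, and amenability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the groups that have a joint eigenvector in every representation in an Archimedean idempotent space. Litvinov, Maslov, and Shpiz found that nilpotent groups have this property and that some solvable groups do not. We prove that, for second countable locally compact groups, it is equivalent to Furstenberg's Tychonoff property: the existence of an invariant ray in every convex cone with compact base. Thus the idempotent correspondence principle is exact for the eigenvector problem. Both properties are equivalent to a maximum principle for Lipschitz functions and to a weighted Reiter condition. We then prove that a countable group is amenable if and only if it embeds in a two-generated group with these properties, and we give an explicit criterion for finitely generated linear groups.

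*Key words:* idempotent space, correspondence principle, joint eigenvector, Tychonoff group, amenable group.

**Table of contents**

1. Introduction
2. Archimedean spaces, cones, and Lipschitz functions
3. The correspondence theorem
4. Amenable groups
5. Linear groups
6. Commentary

## 1. INTRODUCTION

### 1.1. Heuristics

As $\hbar\to0$, the substitution $f=\hbar\ln u$ turns sums of positive functions into maxima. A convex cone of functions becomes a semimodule over $\mathbb R_{\max}=(\mathbb R\cup\{-\infty\},\max,+)$. The correspondence principle of Litvinov and Maslov [1, 2] predicts that significant results on one side of this limit have counterparts on the other.

The principle suggests statements but does not prove them, because information is lost in the limit. The expression $\hbar\ln(u_1+\dots+u_k)$ forgets the number of its summands. In group theory, counting of this kind is what separates amenable groups from the others. It is therefore not evident that a property of idempotent representations can detect amenability, let alone coincide with a classical property. We show that for the eigenvector problem nothing is lost.

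### 1.2. The eigenvector problem

Litvinov, Maslov, and Shpiz [1] laid the algebraic foundations of Idempotent Functional Analysis and named eigenvector theorems and representation theory among its next goals. Shpiz [3] introduced Archimedean idempotent spaces and found that every $b$-linear operator in such a space over $\mathbb R_{\max}$ has an eigenvector. In [4] the three authors stated a theorem of Engel type: every representation of a nilpotent group in an Archimedean space has a joint eigenvector. They also observed that this fails for solvable groups. This leaves the basic question of the theory: *for which groups does a joint eigenvector always exist?*

The classical counterpart of this question is older. Furstenberg [5] called a group *Tychonoff* if it preserves a ray whenever it acts linearly on a convex cone with compact base. Tychonoff groups are amenable, but the converse is false. They were studied by Conze and Guivarc'h [6], Grigorchuk [7], and Starkov [8], with criteria for Lie groups and virtually polycyclic groups. We know of no earlier criterion for general groups.

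### 1.3. The answer

Let $G$ be a second countable locally compact group, for instance a countable group. Our main result (Theorem 3.2) is the following.

*Every locally bounded representation of $G$ in an Archimedean idempotent space has a joint eigenvector if and only if $G$ is Tychonoff. This happens if and only if no Lipschitz function on $G$ can be increased by a fixed amount, from every point, by a step taken from a fixed finite subset of $[G,G]$.*

The difficult direction leads from the idempotent property to the classical one. We obtain it by solving a nonlinear equation of Bellman type in a weighted $L^1$ space.

The Lipschitz criterion then gives results that are new in both theories. The first (Theorem 4.1) identifies the subgroups of the groups in question.

*A countable group is amenable if and only if it embeds in a two-generated group that has a joint eigenvector in every representation.*

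So the class extends far beyond nilpotent and solvable groups. We also exhibit a finitely presented member that is not elementary amenable. The second result (Theorem 5.1 and its corollary) settles the problem for finitely generated linear groups.

*Such a group has a joint eigenvector in every representation if and only if it is virtually solvable and its commutator subgroup fixes a point in every isometric action of the group on a Euclidean space.*

Related work and the sources of the techniques are discussed in Sec. 6.

## 2. ARCHIMEDEAN SPACES, CONES, AND LIPSCHITZ FUNCTIONS

Unless otherwise stated, $G$ is a second countable locally compact group with identity $1$. Subgroups need not be closed, and $[G,G]$ is the abstract commutator subgroup. We put $[a,b]=aba^{-1}b^{-1}$.

### 2.1. Archimedean spaces

We recall the definitions of [1, 3, 4] for the semifield $\mathbb R_{\max}$. A *$b$-space* is an idempotent semimodule $V$, ordered by $v\le w\iff v\oplus w=w$, in which every set bounded from above has a supremum and
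$$(\sup Q)\odot v=\sup(Q\odot v),\qquad(\inf Q)\odot v=\inf(Q\odot v)$$
for nonempty bounded $Q\subset\mathbb R_{\max}$. Every nonempty subset of $V$ then has an infimum. An operator is *$b$-linear* if it commutes with scalars and with bounded suprema.

**Definition 2.1.** A nonzero $b$-space $V$ is *Archimedean* if it contains an element $\mathbf e$ such that every $v$ is majorized by some $\lambda\odot\mathbf e$, and the functional
$$\mathbf e^*(v)=\inf\{\lambda\mid v\le\lambda\odot\mathbf e\}$$
preserves suprema and infima of bounded chains.

We have $v\le\mathbf e^*(v)\odot\mathbf e$, and $\mathbf e^*(v)$ is finite for $v\ne\mathbf 0$.

A *representation* of $G$ in $V$ is an action by invertible $b$-linear operators. These are order isomorphisms, so they also preserve infima. Putting $\omega(g)=\mathbf e^*(g\mathbf e)$, we get
$$\mathbf e^*(gv)\le\mathbf e^*(v)+\omega(g).\tag{2.1}$$
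*All representations are assumed locally bounded*, meaning that $\omega$ is bounded from above on compact sets. For discrete groups this is no restriction.

A *joint eigenvector* is a vector $u\ne\mathbf 0$ with $gu=\chi(g)\odot u$ for all $g$. The function $\chi$ is then a homomorphism $G\to\mathbb R$.

**Lemma 2.1.** *Let $H$ be a subgroup of $G$ and $\chi\colon H\to\mathbb R$ a homomorphism. Suppose that for every finite $F\subset H$ there is $v\in V$ with $\mathbf e^*(v)=0$ and $\mathbf e^*(gv)\le\chi(g)+1$ for $g\in F$. Then some $u\ne\mathbf 0$ satisfies $gu=\chi(g)\odot u$ for all $g\in H$.*

*Proof.* For nonempty $A\subset H$ put $u_A=\inf_{g\in A}\chi(g)\odot g^{-1}\mathbf e$. If $A$ is finite, the hypothesis gives a vector $v$ with $(-1)\odot v\le u_A$, so $\mathbf e^*(u_A)\ge-1$.

An infinite set $A$ is the union of a well-ordered increasing chain of subsets of smaller cardinality. The corresponding vectors form a chain with infimum $u_A$. By transfinite induction, $\mathbf e^*(u_A)\ge-1$ for all $A$. Hence $u=u_H\ne\mathbf 0$. Reindexing the infimum gives $gu=\chi(g)\odot u$. ∎

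### 2.2. Cones

**Definition 2.2.** A *$G$-cone* is a nonzero convex cone $C$ in a Hausdorff locally convex space on which $G$ acts by continuous linear operators, subject to two conditions:

1. $C$ is invariant and the map $G\times C\to C$ is continuous;
2. there is a continuous linear functional $\psi$, positive on $C\setminus\{0\}$, such that the base $C_1=\{v\in C\mid\psi(v)=1\}$ is compact.

The group $G$ is *Tychonoff* if every $G$-cone contains a joint eigenvector.

We use the following standard facts.

(a) A downward directed family of nonzero closed subcones has nonzero intersection, by compactness of $C_1$. In particular, minimal nonzero closed invariant subcones exist.

(b) The vectors fixed by a normal subgroup form a closed invariant subcone.

(c) A locally finite group has a nonzero fixed vector. Indeed, one sums over finite subgroups and applies (a).

(d) An abelian group has a joint eigenvector. Indeed, in a minimal subcone each element has an eigenvector by the Schauder–Tychonoff theorem, and so acts as a scalar.

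A Tychonoff group is amenable, as one sees by taking the cone over a compact convex set with an affine action.

### 2.3. Lipschitz functions

For $h\colon G\to\mathbb R$ put $\ell_h(g)=\sup_x|h(xg)-h(x)|$. This function is symmetric and subadditive.

**Definition 2.3.** The function $h$ is *Lipschitz* if $\ell_h$ is bounded on compact sets. It is *steep along a subgroup $N$* if there is a finite set $F\subset N$ such that
$$\max_{n\in F}h(xn)\ge h(x)+1\qquad\text{for all }x\in G.\tag{2.2}$$

For a finitely generated group, these are the Lipschitz functions for a word metric.

**Lemma 2.2.** *Let $h$ be Lipschitz.*

1. *Suppose that $E\subset N$ is relatively compact, $\varepsilon>0$, and for every $x$ there is $n\in E$ with $h(xn)\ge h(x)+\varepsilon$. Then every function at bounded distance from $h$ is steep along $N$.*
2. *There is a Lipschitz function $h'$ at bounded distance from $h$ such that $\ell_{h'}(g)\to0$ as $g\to1$.*

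*Proof.* Fix a compact neighborhood $D$ of $1$.

1. For every $k$ there is a finite set $F\subset E^k$ with $E^k\subset FD$. Taking $k$ steps, we get $\max_{n\in F}h(xn)\ge h(x)+k\varepsilon-\sup_D\ell_h$. For large $k$ the gain absorbs any given bounded perturbation.

2. Take a compactly supported continuous function $\beta$ with $0\le\beta\le1=\beta(1)$, and put $u(x)=\sup_y\beta(y)\exp h(xy)$. The ratio $u/\exp h$ is bounded above and below by positive constants. Since $u(xg)=\sup_y\beta(g^{-1}y)\exp h(xy)$, we have
$$|u(xg)-u(x)|\le \mathrm{const}\cdot\|\beta(g^{-1}\cdot)-\beta\|_\infty\,u(x)\qquad(g\in D).$$
So $h'=\ln u$ is as required. ∎

### 2.4. Examples

**2.4.1.** For a representation in an Archimedean space, $h(x)=\mathbf e^*(x^{-1}\mathbf e)$ is Lipschitz by (2.1).

**2.4.2.** For a nonzero vector $v$ of a $G$-cone, $h(x)=\ln\psi(x^{-1}v)$ is continuous and Lipschitz. Indeed, $h(xg)-h(x)=\ln\psi(g^{-1}w)$ for some $w\in C_1$.

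## 3. THE CORRESPONDENCE THEOREM

### 3.1. Fixed vectors of normal subgroups

We write $dx$ for a right Haar measure and $d_ly$ for a left Haar measure.

**Theorem 3.1.** *For a normal subgroup $N$ of $G$ the following are equivalent.*

(i) *$N$ has a nonzero fixed vector in every representation of $G$ in an Archimedean space.*

(ii) *$N$ has a nonzero fixed vector in every $G$-cone.*

(iii) *No Lipschitz function on $G$ is steep along $N$.*

(iv) *For every continuous $m>0$ with $\ln m$ Lipschitz, every finite $F\subset N$, and every $\varepsilon>0$, there is a Borel function $\varphi\ge0$ with*
$$\int\varphi\,m\,dx=1,\qquad\int|\varphi(xn)-\varphi(x)|\,m(x)\,dx<\varepsilon\quad(n\in F).$$

*Proof.* **(iii) ⇒ (i).** Let $h$ be as in Example 2.4.1, and let $F\subset N$ be finite. By (iii) there is $x$ with $h(xn^{-1})<h(x)+1$ for all $n\in F$. The vector $v=(-h(x))\odot x^{-1}\mathbf e$ satisfies $\mathbf e^*(v)=0$ and $\mathbf e^*(nv)<1$ for $n\in F$. Apply Lemma 2.1 with $\chi=0$.

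**(i) ⇒ (iii).** Suppose that a Lipschitz function $h$ satisfies (2.2). Let $V$ consist of the constant $-\infty$ and all real functions $f$ that satisfy $\ell_f\le\ell_h$ and (2.2), with the same $F$.

This set is closed under left translations, addition of constants, and bounded pointwise suprema. Since $F$ is finite, it is also closed under pointwise infima of chains. Put $\mathbf e=\sup\{f\in V\mid f(1)\le0\}$. Then $\mathbf e\le\ell_h$ and $\mathbf e^*(f)=f(1)$. So $V$ is Archimedean, and left translation is a locally bounded representation. A nonzero vector fixed by $N$ would be constant on $N$, contradicting (2.2) at $x=1$.

**(ii) ⇒ (iii).** Suppose that $h$ is Lipschitz and steep along $N$. By Lemma 2.2 we may assume that $\ell_h(g)\to0$ as $g\to1$. After multiplying $h$ by a constant, we may assume that $\max_{n\in F}h(xn)\ge h(x)+\ln(2|F|)$ for all $x$.

Let $C$ consist of the continuous functions $u\ge0$ such that, for all $x$ and $g$,
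$$u(xg)\le u(x)\exp\ell_h(g),\qquad\sum_{n\in F}u(xn)\ge2|F|\,u(x).$$
This convex cone contains $\exp h$ and is invariant under left translations. By the Arzelà–Ascoli theorem, its base $\{u(1)=1\}$ is compact for locally uniform convergence. If $u\in C$ is fixed by $N$, the second inequality gives $u(1)=0$, and then $u=0$.

**(iv) ⇒ (ii).** Take $v\ne0$ in a $G$-cone and put $m(x)=\psi(x^{-1}v)$. For $\varphi$ as in (iv), the vector $v_\varphi=\int\varphi(x)\,x^{-1}v\,dx$ is the barycenter of a probability measure on $C_1$. We have $nv_\varphi=\int\varphi(xn)\,x^{-1}v\,dx$. Hence every continuous linear functional $\theta$ satisfies
$$|\theta(nv_\varphi-v_\varphi)|\le\varepsilon\max_{C_1}|\theta|\qquad(n\in F).$$
A cluster point of the vectors $v_\varphi$, as $F$ increases and $\varepsilon\to0$, is fixed by $N$.

**(iii) ⇒ (iv).** Suppose that (iv) fails for $m,F,\varepsilon$. We may assume that $1\in F=F^{-1}$. Write $\ell=\ell_{\ln m}$, and let $\|\cdot\|$ be the norm of $L^1(m\,dx)$. Functions below are Borel with values in $[0,\infty]$. We construct a steep function in three steps.

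*Step 1: a contraction.* Put $T\varphi(x)=\min_{n\in F}\varphi(xn)$, so that $T\varphi\le\varphi$. If $\|\varphi\|<\infty$ and $n\in F$, then almost everywhere
$$|\varphi(xn)-\varphi(x)|\le(\varphi-T\varphi)(x)+(\varphi-T\varphi)(xn).$$
Integrate against $m\,dx$ and put $A=\max_F\exp\ell$. The failure of (iv) gives $\varepsilon\|\varphi\|\le(1+A)(\|\varphi\|-\|T\varphi\|)$. Hence there is $q\in(0,1)$ with
$$\|T\varphi\|\le q\|\varphi\|\qquad\text{for all such }\varphi.\tag{3.1}$$

*Step 2: a Bellman equation.* Since $G$ is $\sigma$-compact, there is a continuous function $\nu>0$ with $\int\nu\exp\ell\,d_ly\le1/4$. The operator
$$S\varphi(x)=\int\varphi(xy)\nu(y)\,d_ly$$
satisfies $\|S\varphi\|\le\|\varphi\|/4$. Fix a continuous function $\beta\ge0$ with compact support $D$ and $\int\beta\,d_ly=1$. For compact $Z\subset G$ put
$$c(Z)=\sup\{\beta(g^{-1}y)/\nu(y)\mid g\in Z,\ y\in G\}<\infty.$$
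Let $\Lambda=3c(D^{-1})$, and choose $R$ with $\Lambda q^R\le1/4$. Define
$$w_0=0,\qquad w_{j+1}=\beta+Sw_j+\Lambda T^Rw_j.$$
The operators $S$ and $T$ preserve order, so the sequence increases. By (3.1), $\|w_j\|\le2\|\beta\|$. Its limit $w$ therefore has finite norm, and at every point
$$w\ge Sw\ge S\beta>0,\qquad w(x)\ge\Lambda\min_{n\in F^R}w(xn).\tag{3.2}$$

*Step 3: regularization.* Put $U(x)=\int w(xy)\beta(y)\,d_ly$. This is positive, and it is finite because $w$ is locally integrable. For $g\in Z$,
$$U(xg)=\int w(xy)\beta(g^{-1}y)\,d_ly\le c(Z)\,Sw(x)\le c(Z)\,w(x).\tag{3.3}$$
Apply this at the point $xy$, with $y^{-1}g$ in place of $g$, and integrate against $\beta(y)\,d_ly$. We get $U(xg)\le c(D^{-1}Z)\,U(x)$. Thus $h=-\ln U$ is Lipschitz.

For $y\in D$, inequality (3.3) also gives $w(xyn)\ge U(xyny^{-1})/c(D^{-1})$. Let
$$E=\{yny^{-1}\mid y\in D,\ n\in F^R\}.$$
This set is compact, and it lies in $N$ because $N$ is normal. By (3.2),
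$$U(x)\ge\Lambda\int\min_{n\in F^R}w(xyn)\,\beta(y)\,d_ly\ge3\inf_{n\in E}U(xn).$$
So for every $x$ there is $n\in E$ with $h(xn)\ge h(x)+\ln2$. By Lemma 2.2, $h$ is steep along $N$. ∎

### 3.2. Joint eigenvectors

**Theorem 3.2.** *For a second countable locally compact group $G$ the following are equivalent.*

1. *Every representation of $G$ in an Archimedean space over $\mathbb R_{\max}$ has a joint eigenvector.*
2. *$G$ is Tychonoff.*
3. *No Lipschitz function on $G$ is steep along $[G,G]$.*
4. *Condition* (iv) *holds for $N=[G,G]$.*

*In particular, condition 1 implies that $G$ is amenable.*

*Proof.* Put $N=[G,G]$. In both settings a joint eigenvector is fixed by $N$. By Theorem 3.1, it remains to produce a joint eigenvector from a nonzero $N$-fixed vector $v$. In a cone this follows from (b) and (d) of Sec. 2.2.

In an Archimedean space, $G$ acts on the orbit $Gv$ through the abelian group $G/N$. Let $X$ be the closure in $\mathbb R^G$ of the set of functions
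$$f_w(g)=\mathbf e^*(gw)-\mathbf e^*(w),\qquad w\in Gv.$$
Every $f\in X$ is constant on cosets of $N$, vanishes on $N$, and satisfies $-\omega(g^{-1})\le f(g)\le\omega(g)$. In particular, $X$ is compact.

Fix $g_1,\dots,g_d\in G$ and write $g^k=g_1^{k_1}\cdots g_d^{k_d}$ for $k\in\mathbb Z^d$. The function $a(k)=\mathbf e^*(g^kv)$ is Lipschitz on $\mathbb Z^d$. So, for $\delta>0$, the function $a(k)-\delta|k|^2$ attains its maximum at some $k$. With $w=g^kv$ and $\lambda=2\delta k$, this means that
$$f_w(g^j)\le\langle\lambda,j\rangle+\delta|j|^2\qquad(j\in\mathbb Z^d).$$
Taking for $j$ the coordinate vectors and their negatives shows that $\lambda$ stays bounded as $\delta\to0$. In the limit we get $f\in X$ and $\lambda\in\mathbb R^d$ with $f(g^j)\le\langle\lambda,j\rangle$ for all $j$.

If $g^j\in N$, this inequality for $\pm j$ gives $\langle\lambda,j\rangle=0$. Thus $\lambda$ defines a homomorphism $\chi$ on $\langle g_1,\dots,g_d\rangle N$, and $f\le\chi$ there. Applying this to $g$ and $g^{-1}$ gives $-\omega(g^{-1})\le\chi(g)\le\omega(g)$.

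Now let the finite set $\{g_1,\dots,g_d\}$ increase. By compactness we obtain $f\in X$ and a homomorphism $\chi\colon G\to\mathbb R$ with $f\le\chi$. Since $f$ is a pointwise limit of functions $f_w$, Lemma 2.1 applies. ∎

### 3.3. Other semifields

The definitions of Sec. 2.1 make sense over any $b$-complete idempotent semifield $\mathbb K$. Such a semifield is *algebraically closed* if every element has roots of all orders. For countable groups, Theorem 3.2 extends to the generality of [4].

**Proposition 3.1.** *A countable Tychonoff group has a joint eigenvector in every representation in an Archimedean space over an algebraically closed $b$-complete semifield $\mathbb K$.*

*Proof.* Write the complete lattice-ordered group $\mathbb K\setminus\{\mathbf 0\}$ additively. Put $h(x)=\mathbf e^*(x^{-1}\mathbf e)$. For a finite nonempty set $F\subset N=[G,G]$ put $a=\mathbf e^*(\inf_{n\in F}n\mathbf e)$. Since $x^{-1}\mathbf e\le h(xn)\odot n\mathbf e$, we have
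$$a\ge h(x)-\sup_{n\in F}h(xn)\qquad(x\in G).\tag{3.4}$$

Suppose that $a\not\ge0$. A complete lattice-ordered group can be represented by continuous extended real functions on a compact space, each finite on a dense open set [9]. Consider the countable lattice-ordered subgroup generated by $a$ and the values of $h$ and $\omega$. By Baire's theorem there is a point at which all its elements are finite and $a$ is negative. Evaluation at this point turns $h$ into a real Lipschitz function. This function is steep along $N$ by (3.4) and Lemma 2.2, which contradicts Theorem 3.2.

Hence $a\ge0$ for every $F$. As in Lemma 2.1, $\inf_{n\in N}n\mathbf e$ is a nonzero $N$-fixed vector. The $N$-fixed vectors form a subspace closed under suprema and infima of bounded chains, which is Archimedean by [3, Theorem 1]. On it, $G$ acts by commuting invertible $b$-linear operators. Such operators have a joint eigenvector by [4, Corollary 3]. ∎

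### 3.4. Examples

**3.4.1.** The connected group of real upper triangular matrices is Tychonoff [5, §4]. So Lie's theorem holds for its idempotent representations.

**3.4.2.** Let $G$ be infinite with a finite symmetric generating set $F$ and word metric $d$. A pointwise limit of functions $d(1,y)-d(\cdot,y)$ with $y\to\infty$ satisfies (2.2). If $G$ has no nonzero homomorphism to $\mathbb R$, the corresponding representation has no joint eigenvector. This recovers Grigorchuk's theorem [7] that an infinite finitely generated Tychonoff group maps onto $\mathbb Z$.

**3.4.3.** Theorem 3.2 fails for uncountable discrete groups. On the group of all permutations of $\mathbb N$, every symmetric subadditive real function is bounded [10]. Hence in each representation the orbit of $\mathbf e$ is bounded, and its supremum is a fixed vector. This group is not amenable.

## 4. AMENABLE GROUPS

In this section all groups are countable and discrete.

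### 4.1. Returning to a finite set

Most points of a Følner set remain in it after a short step. We need a set into which *every* point that has stepped out can be returned by a random translation, with probability bounded below independently of the length of the step.

**Lemma 4.1.** *Let $H$ be amenable and $B\subset H$ finite. There are a finite nonempty set $\Phi\subset H$ and a finitely supported probability measure $\mu$ on $H$ such that*
$$\mu\{t\mid yt\in\Phi\}\ge1/4\qquad\text{for every }y\in\Phi B.$$

*Proof.* Choose a finitely supported probability measure $\varphi$ whose left translates satisfy $\|b\varphi-\varphi\|_1\le1/8$ for $b\in B$. Let $\check\varphi(t)=\varphi(t^{-1})$. The measure $\mu=\varphi*\check\varphi$ is symmetric and satisfies the same inequalities.

For a finite set $\Phi$ put $q(\Phi)=\sum_{x,y\in\Phi}\mu(x^{-1}y)$. A sufficiently invariant right Følner set satisfies $q(\Phi)>\frac34|\Phi|$. Take a set $\Phi$ that is minimal under inclusion with this property. For $x\in\Phi$, minimality and the symmetry of $\mu$ give
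$$\tfrac34<q(\Phi)-q(\Phi\setminus\{x\})\le2\mu(x^{-1}\Phi).$$
Therefore, for $y=xb$ with $b\in B$,
$$\mu(y^{-1}\Phi)=(b\mu)(x^{-1}\Phi)\ge\tfrac38-\tfrac18=\tfrac14.\qquad∎$$

### 4.2. The basic construction

Let $H$ be amenable. Consider the group of functions $\mathbb Z\to H$ that are eventually constant in each direction. Let $K$ be its semidirect product with the infinite dihedral group acting on $\mathbb Z$. We identify $H$ with the functions supported at $0$.

Let $s\in K$ be the shift by one to the right. For $t\in H$, let $f_t$ equal $t$ on $\{0,1,\dots\}$ and $1$ elsewhere. Then
$$t=f_t\,s\,f_t^{-1}s^{-1}.\tag{4.1}$$
Since $s$ is a product of two involutions, every element of $H$ is both a commutator and a product of involutions in $K$.

Next consider the group of functions $\mathbb Z\to K$ that are constant outside a finite set. Let $H^+$ be its semidirect product with the cyclic group generated by the right shift $\sigma$. Identifying $K$ with the functions supported at $0$, we have $H\subset K\subset H^+$. Both $K$ and $H^+$ are countable. They are amenable, being built from $H$ by direct sums and extensions.

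**Proposition 4.1.** *No Lipschitz function on $H^+$ is steep along $H$.*

*Proof.* Suppose that $h$ satisfies (2.2) with $F\subset H$, and write $\ell=\ell_h$. Let $L\ge1$ bound $\ell$ on $F\cup\{s,\sigma\}$. Choose integers $J$ and then $R$ such that
$$L(3/4)^J\le1/2,\qquad R/2-(6J+4)L\ge1.$$
Take $\Phi$ and $\mu$ from Lemma 4.1 for $B=F^R$. Let $\bar f_t\in H^+$ be the constant function with value $f_t$. Put $c=\max\{\ell(\bar f_t)\mid t\in\operatorname{supp}\mu\}$, and fix an integer $m>2Jc$.

We identify $K^m$ with the functions supported in $I=\{0,\dots,m-1\}$. For $b\in K^m$,
$$b=b_0\sigma b_1\sigma\cdots b_{m-1}\sigma\cdot\sigma^{-m},\qquad\text{so}\qquad\ell(b)\le\sum_i\ell(b_i)+2Lm.\tag{4.2}$$
For $k\in K$ and $S\subset I$, let $k_S$ equal $k$ on $S$ and $1$ elsewhere. By (4.1), $t_S=\bar f_t\,s_S\,\bar f_t^{-1}s_S^{-1}$. By (4.2), $\ell(s_S)\le3Lm$. Hence
$$\ell(t_S)\le6Lm+2c\qquad(t\in\operatorname{supp}\mu,\ S\subset I).\tag{4.3}$$

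Let $x$ maximize $h$ on the finite set $\Phi^m$. We shall find a point of $\Phi^m$ at which $h$ is larger.

Starting from $x$, follow the product in (4.2). At each stage use (2.2) to choose $b_i\in B$ that increases $h$ by at least $R$. The resulting point $y=xb$ has coordinates $y_i=x_ib_i\in\Phi B$, and
$$h(y)\ge h(x)+mR-2Lm.$$

By Lemma 4.1 and averaging, some $t_1\in\operatorname{supp}\mu$ satisfies $y_it_1\in\Phi$ for at least a quarter of the indices $i$. Repeat this on the remaining indices. After $J$ rounds we have a partition $I=S_1\cup\dots\cup S_J\cup S_0$ and elements $t_j\in\operatorname{supp}\mu$ such that
$$y_it_j\in\Phi\quad(i\in S_j,\ j\ge1),\qquad|S_0|\le(3/4)^Jm.$$
Let $b'$ have coordinates $b_i^{-1}$ on $S_0$ and $1$ elsewhere. By (4.2),
$$\ell(b')\le LR|S_0|+2Lm\le mR/2+2Lm.$$
The point $z=y\,(t_1)_{S_1}\cdots(t_J)_{S_J}\,b'$ lies in $\Phi^m$. By (4.3),
$$h(z)-h(x)\ge m\bigl(R/2-(6J+4)L\bigr)-2Jc>0.$$
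This contradicts the choice of $x$. ∎

### 4.3. The embedding theorem

**Theorem 4.1.** *For a countable group $A$ the following are equivalent.*

1. *$A$ is amenable.*
2. *$A$ embeds in a countable group that has a nonzero fixed vector in every representation in an Archimedean space.*
3. *$A$ embeds in a two-generated group that has a joint eigenvector in every such representation, that is, in a two-generated Tychonoff group.*

*Proof.* Conditions 2 and 3 imply condition 1 by Theorem 3.2.

Let $A$ be amenable. Put $H_0=A$, $H_{j+1}=H_j^+$, and $\Gamma=\bigcup_jH_j$. Suppose that a Lipschitz function on $\Gamma$ satisfies (2.2). Then $F\subset H_j$ for some $j$, and the restriction of the function to $H_{j+1}$ contradicts Proposition 4.1. By Theorem 3.1, $\Gamma$ has a nonzero fixed vector in every Archimedean space and in every $\Gamma$-cone. This proves condition 2.

By (4.1), the group $\Gamma$ is perfect and is generated by involutions $a_1,a_2,\dots$. Define $f\colon\mathbb Z\to\Gamma$ by $f(2^i)=a_i$ for $i\ge1$, and by $f=1$ elsewhere. Let $P$ be the subgroup of the unrestricted wreath product $\Gamma^{\mathbb Z}\rtimes\mathbb Z$ generated by $f$ and the shift. It contains the involutions $f^{(k)}(x)=f(x+k)$.

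A nonzero integer is a difference of two powers of $2$ in at most one way. Hence every commutator $[f^{(k)},f^{(l)}]$ is supported at one point at most. Moreover, $[f^{(2^i)},f^{(2^j)}]$ is supported at $0$ and has value $[a_i,a_j]$ there.

The elements of $P$ that are functions supported at $0$ form a subgroup of $\Gamma$. This subgroup is normalized by each $a_i=f^{(2^i)}(0)$ and contains all $[a_i,a_j]$. So it contains $[\Gamma,\Gamma]=\Gamma$. It follows that $N=\bigoplus_{\mathbb Z}\Gamma$ is a normal subgroup of $P$. The images of the $f^{(k)}$ generate an elementary abelian normal $2$-subgroup of $P/N$ with cyclic quotient.

Consider a $P$-cone. Each copy of $\Gamma$ preserves the fixed subcones of the other copies. So finitely many copies have a common nonzero fixed vector, and by (a) of Sec. 2.2 so does $N$. Now (b), (c), and (d) give a joint eigenvector for $P$. Thus $P$ is Tychonoff and contains $A$. ∎

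### 4.4. A finitely presented example

Let $\mathfrak G=\langle a,b,c,d\rangle$ be the first Grigorchuk group, with word length $|\cdot|$. Let $\tau$ be its injective endomorphism
$$a\mapsto aca,\qquad b\mapsto d,\qquad c\mapsto b,\qquad d\mapsto c.$$
The group $G=\langle\mathfrak G,t\mid t^{-1}gt=\tau(g)\rangle$ is finitely presented and amenable, but not elementary amenable [11]. We show that *$G$ is Tychonoff*.

We use the following facts; see [11] and [12, Chap. VIII].

- An element of the first level stabilizer is identified with its pair of sections $(g_0,g_1)$. Conjugation by $a$ exchanges the two entries.
- We have $\tau(g)=(\theta(g),g)$, where $\theta(g)$ lies in the finite group $\langle a,d\rangle$.
- The eight third level sections of an element $g$ of the third level stabilizer have total length at most $\frac34|g|+8$.

Let $\|\cdot\|$ be the word length in $G$. For $g=(g_0,g_1)$ we have
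$$a\tau(g_0)a\cdot\tau(\theta(g_0)^{-1}g_1)=(g_0\delta,g_1)\qquad\text{with }\delta\in\langle a,d\rangle.$$
Hence $\|g\|\le\|g_0\|+\|g_1\|+\mathrm{const}$. Apply this on three levels, and recall that the third level stabilizer has finite index. The number $\alpha=\limsup_{|g|\to\infty}\|g\|/|g|\le1$ then satisfies $\alpha\le\frac34\alpha$. So $\alpha=0$.

Every finite set $F\subset[G,G]$ lies in a conjugate of $\mathfrak G$. Therefore $\max_{n\in F^k}\|n\|=o(k)$. A Lipschitz function satisfying (2.2) would force this maximum to grow linearly. Theorem 3.2 now gives the claim.

## 5. LINEAR GROUPS

In this section $G$ is discrete and finitely generated, and $N=[G,G]$.

### 5.1. Isometric actions

**Definition 5.1.** The group $G$ satisfies the *Euclidean condition* if $N$ has a fixed point in every action of $G$ by isometries on a finite-dimensional Euclidean space.

**Proposition 5.1.** *Every finitely generated Tychonoff group satisfies the Euclidean condition.*

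*Proof.* Suppose that $N$ has no fixed point for the action $p\mapsto\rho(g)p+b(g)$ on $E$. Then $b(N)$ is unbounded. Passing to a summand, we may assume that $\rho$ is irreducible. It is nontrivial, since otherwise $b$ is a homomorphism and vanishes on $N$.

Let $W$ be the set of $\eta\in E$ for which $\langle b(n),\eta\rangle$ is bounded from above on $N$. This is a convex cone different from $E$, so $\langle W,\zeta\rangle\ge0$ for some $\zeta\ne0$. It is $\rho$-invariant, because $\|b(gng^{-1})-\rho(g)b(n)\|\le2\|b(g)\|$.

For $\eta\in W$, the function $k\mapsto\langle k\eta,\zeta\rangle$ on the compact group $\overline{\rho(G)}$ is nonnegative and has mean zero. So it vanishes, and $\eta=0$ by irreducibility.

Thus $W=\{0\}$. By compactness of the unit sphere, there is a finite set $F\subset N$ with $\max_{n\in F}\langle b(n),\eta\rangle\ge1$ for all unit vectors $\eta$. Fix a unit vector $\eta_0$ and put $h(x)=\langle b(x),\eta_0\rangle$. Then $h(xg)-h(x)=\langle b(g),\rho(x)^{-1}\eta_0\rangle$. So $h$ is Lipschitz and steep along $N$, contrary to Theorem 3.2. ∎

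### 5.2. The criterion

Let $M$ be a normal subgroup of $G$ and $Q=G/M$. By a *cocycle* we mean a family of bounded real functions $c_g$ on $Q$, for $g\in G$, such that
$$c_{gg'}(x)=c_g(x)+c_{g'}(xg).$$
The map $k\mapsto c_k$ is then a homomorphism on $M$, and
$$c_{gkg^{-1}}(x)=c_k(xg)\qquad(k\in M,\ g\in G).\tag{5.1}$$

**Lemma 5.1.** *If $Q$ is virtually abelian and $G$ satisfies the Euclidean condition, then every cocycle vanishes on $M\cap N$.*

*Proof.* Let $\mathbb Z^d$ be a normal subgroup of finite index in $Q$, and let $G_0$ be its preimage. Under conjugation, $M/[M,M]$ is a finitely generated module over the Noetherian ring $\mathbb Z[\mathbb Z^d]$. Choose generators $k_1,\dots,k_r$ and a finite relation matrix $P(z)$, whose entries are Laurent polynomials.

We claim that $P(z)$ is injective on $\mathbb C^r$ for every nontrivial unitary character $z$ of $\mathbb Z^d$. Otherwise there is a nonzero homomorphism $\eta\colon M\to\mathbb C$ with
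$$\eta(gkg^{-1})=z(g)\eta(k)\qquad(g\in G_0).\tag{5.2}$$
Choose $g_0\in G_0$ with $z(g_0)\ne1$, and put $b(g)=\eta([g,g_0])$. Then $b(gg')=b(g)+z(g)b(g')$. So $G_0$ acts on $\mathbb C$ by the isometries $p\mapsto z(g)p+b(g)$. For $k\in M$, the element $[k,g_0]\in N$ acts as translation by $(1-z(g_0))^2\eta(k)$, which is nonzero for some $k$. The induced action of $G$ on $\mathbb C^{[G:G_0]}$ violates the Euclidean condition. This proves the claim.

It follows that $\Delta(z)=\det\bigl(P(z^{-1})^{\mathsf T}P(z)\bigr)$ has no zeros on the unit torus except possibly $z=1$. Fix $x\in Q$ and put $u_i(j)=c_{k_i}(xj)$ for $j\in\mathbb Z^d$. By (5.1), the vector $(u_i)$ is annihilated by $P$, where the variables act as translations. Hence $\Delta$ annihilates each $u_i$.

The Fourier transform of $u_i$ is therefore a distribution supported at $z=1$. So $u_i$ is a polynomial, and being bounded it is constant. By (5.1), all the functions $c_k$ with $k\in M$ are constant on cosets of $\mathbb Z^d$.

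Average $c$ over these cosets with an invariant mean. This gives a cocycle $c'$ with values in the functions on the finite set $Q/\mathbb Z^d$, and $c'=c$ on $M$. The formula $(g\varphi)(x)=\varphi(xg)+c'_g(x)$ defines an isometric action of $G$ on this Euclidean space. An element $k\in M$ acts as translation by $c_k$. Since $N$ has a fixed point, $c_k=0$ for $k\in M\cap N$. ∎

**Theorem 5.1.** *Let $G$ be finitely generated, with a nilpotent normal subgroup $M$ such that $G/M$ is virtually abelian. Then $G$ has the equivalent properties of Theorem 3.2 if and only if it satisfies the Euclidean condition.*

*Proof.* Necessity is Proposition 5.1. For sufficiency, consider a minimal $G$-cone. The hypotheses pass to quotients, so we may assume that the action is faithful. By minimality, a normal subgroup with a nonzero fixed vector is then trivial. It is enough to prove that $N=1$.

Let $A$ be the intersection of $N$ with the center of $M$. This abelian normal subgroup has a joint eigenvector $v$, say $av=\exp(\xi(a))\,v$. Put $h(x)=\ln\psi(x^{-1}v)$. Using a right invariant mean on $M$, define
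$$c_g(x)=\operatorname*{mean}_{k\in M}\bigl(h(kxg)-h(kx)\bigr).$$
This is a cocycle. For $a\in A$ and $k\in M$ we have $h(ka)=h(ak)=h(k)-\xi(a)$, so $c_a(1)=-\xi(a)$. By Lemma 5.1, $\xi=0$. Thus $A$ fixes $v$, and $A=1$.

A nontrivial normal subgroup of a nilpotent group meets the center nontrivially. Hence $M\cap N=1$. Now $G$ embeds in $G/M\times G/N$, so it is virtually abelian. Repeat the argument with $M$ replaced by an abelian normal subgroup of finite index. This shows that $N$ is finite. So $N$ has a nonzero fixed vector, and $N=1$. ∎

**Corollary.** *A finitely generated linear group over any field has a joint eigenvector in every representation in an Archimedean space if and only if it is virtually solvable and satisfies the Euclidean condition.*

*Proof.* A group with the eigenvector property is amenable. If it is finitely generated and linear, it is virtually solvable by the Tits alternative [13]. By Mal'cev's theorem [14, Chap. 3], a virtually solvable linear group has a normal subgroup $G_0$ of finite index that is triangular over the algebraic closure of the field. Apply Theorem 5.1 with $M=[G_0,G_0]$. ∎

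### 5.3. Examples

Theorem 5.1 covers all finitely generated metabelian groups. Let $G=M\rtimes\mathbb Z$ with $M$ abelian. Here $G_0=G$, and the last action in the proof of Lemma 5.1 is by translations. The proofs above therefore show that $G$ is Tychonoff exactly when (5.2) has no nonzero solution with $z$ a nontrivial unitary character.

**5.3.1.** The group $\mathbb Z^d\rtimes_A\mathbb Z$ has the idempotent eigenvector property if and only if the matrix $A$ has no eigenvalue of modulus one other than $1$.

**5.3.2.** The Baumslag–Solitar groups $\mathbb Z[1/n]\rtimes\mathbb Z$ with $n\ge2$ and the lamplighter group $(\mathbb Z/2\mathbb Z)\wr\mathbb Z$ have this property. The group $\mathbb Z\wr\mathbb Z$ does not.

## 6. COMMENTARY

**6.1.** The formulation of the idempotent problem, the nilpotent case, and the cases of finite and compact groups are due to Litvinov, Maslov, and Shpiz [4]. Common eigenvectors of finite tropical matrices were studied by Shpiz, Litvinov, and Sergeev [15] and by Izhakian, Johnson, and Kambites [16].

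On the classical side, Starkov [8] gave a criterion for virtually polycyclic groups and deduced one for discrete linear groups. Within those classes, the classical half of Theorem 5.1 should be regarded as another form of his result. Tal [17] developed the general theory of representations in cones.

Monod's fixed-point property for cones [18] concerns bounded actions on cones that need not have a compact base, and it differs from the Tychonoff property. Monod, Tamuz, and Teryoshin [19] study a nonlinear fixed-point property of groups that implies the Tychonoff property.

**6.2.** For $m=1$ and $N=G$ discrete, condition (iv) is Reiter's condition. The passage from it to a fixed vector is the usual averaging argument. The function $w$ in the proof of Theorem 3.1 is a nonlinear version of the Green function of a nonamenable graph.

The choice of $\Phi$ in Lemma 4.1 is the classical passage from large average degree to large minimum degree in a graph. Erschler [20] applied this idea to Følner sets. Identity (4.1) and the use of a function with sparse support go back to B. H. Neumann and H. Neumann [21]. The Fourier argument in Lemma 5.1 is the familiar one for bounded solutions of convolution equations. The Euclidean condition is close in spirit to Shalom's cohomological property $H_T$ [22].

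**6.3.** Theorem 3.2 applies to all second countable locally compact groups, but we have made its criterion algebraically explicit only for the groups of Sec. 5. By Theorem 4.1, no description in terms of forbidden subgroups can distinguish countable Tychonoff groups from amenable ones. We do not know whether a finitely generated Tychonoff group of subexponential growth must be virtually nilpotent.
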